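\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sI{{\mathcal I}}
\newcommand\sO{{\mathcal O}}
\newcommand\zed{{\mathbb Z}}
\newcommand\comp{{\mathbb C}}
\newcommand\bP{{\mathbb P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Conics and Branched Coverings of $V_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $f: X \to Y$ be a finite covering of projective manifolds. The
trace splits $f_*(\sO_X)$ as $\sO_Y \oplus \sE^*$, and one would like
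to know how positive the vector bundle $\sE$ is. Over projective space
it is ample (Lazarsfeld \cite{La80}). Kim and Manivel extended this to
Grassmannians and some other homogeneous spaces \cite{Ki96,Ma97,KM99},
and Du and Fang, using Hodge modules, have recently extended it to all
rational homogeneous manifolds with $b_2 = 1$ \cite{DF26}. Over the
Fano threefold $V_5$, a linear section of $G(2,5)$, ampleness can fail.
This was discovered by Peternell and Sommese, whose main theorem
\cite[2.4]{PS02}, complemented by \cite[2.7]{PS02}, locates the failure:

\begin{quote}
{\it For a covering of $V_5$ by a smooth threefold, ampleness of $\sE$
is equivalent to ampleness of its restrictions to all lines. In any
case $\sE$ is $1$-ample.}
\end{quote}

In this note we give a short proof of this theorem (3.3). Let $U$ be
the tautological rank $2$ subbundle on $V_5$ and $H$ the hyperplane
bundle. Two points which do not lie on a line of $V_5$ form the zero
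scheme of a section of $U^* \oplus H$ (1.5), and the determinant of
this bundle is anticanonical. The Koszul complex therefore shows that
the sections of $\sE$ separate the two points (3.2), provided that two
cohomology groups on $X$ vanish (2.2). One of them vanishes by
Kawamata--Viehweg, the other because the inverse image of a general
conic is connected (2.1). Spannedness, $1$-ampleness and the criterion
by lines then follow at once. We also find that $\sE$ is very ample as
soon as it is ample (4.1).

The only earlier proof known to us is that of \cite{PS02}. It starts
from the spannedness theorem \cite[4.2]{PS00}, itself proved by
reduction to possibly singular coverings of del Pezzo surfaces. A
general criterion \cite[2.2]{PS02} then reduces the problem to very
ampleness on a hyperplane section. This is treated case by case on the
plane blown up in four points, with the help of conic bundles, the
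semi-negativity of a higher direct image and a degeneration argument.
None of these steps is needed here. Apart from standard facts
(duality, generic smoothness, Hodge symmetry for $H^1$), the proof
quotes only the Kawamata--Viehweg theorem.

Several of the ideas are borrowed. Resolving the ideal of one point by
a Koszul complex and applying vanishing theorems on $X$ is the method
of \cite{Ki96,Ma97,KM99}, going back to \cite{La80}. The description of
the conics on $V_5$ is well known, see \cite{Am04} or
\cite[2.32]{Sa14}. Amerik \cite{Am04} already used the connectedness of
their inverse images (for double lines), deducing it from a theorem of
Debarre. Our direct argument in (2.1) is the fiber square argument
familiar from Bertini's irreducibility theorem \cite{Jo83}. The two
parts of (2.2) follow the arguments of Ramanujam \cite{Ra72} and of
Griffiths \cite{Gr69}. Finally, Lopez and Sierra \cite{LS21} proved the
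analogues of (3.3) and (4.1) for Ulrich bundles, and our passage from
pairs of points to lines follows the same pattern.

\tableofcontents

\section{Preliminaries}

\begin{notation}{\rm We work over $\comp$, and manifolds are connected.
A {\it covering} is a finite surjective map $f: X \to Y$ of degree
$d \geq 2$ between projective manifolds. It is flat, and
$$ f_*(\sO_X) = \sO_Y \oplus \sE^*, \qquad
   \sE = [f_*(\sO_X)/\sO_Y]^*. $$
Hence $H^0(Y,\sE^*) = 0$, and $H^j(Y,\sE^* \otimes \sF)$ is a direct
summand of $H^j(X,f^*\sF)$ for every vector bundle $\sF$ on $Y$.}
\end{notation}

\begin{notation}{\rm For a vector bundle $\sF$, we denote by $\bP(\sF)$
the bundle of its $1$-dimensional quotients. We call $\sF$ (very) ample
if $\sO_{\bP(\sF)}(1)$ is. A spanned bundle $\sF$ is {\it $k$-ample} if
the fibers of the map given by $\vert \sO_{\bP(\sF)}(1) \vert$ have
dimension at most $k$. For $k = 0$ this is equivalent to ampleness. If
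$W$ is a vector space, $\vert W \vert$ is the projective space of its
$1$-dimensional subspaces.}
\end{notation}

\begin{theorem} {\rm (Kawamata \cite{Ka82}, Viehweg \cite{Vi82})} Let
$A$ be a big and nef line bundle on a projective manifold $M$. Then
$H^q(M,K_M \otimes A) = 0$ for $q > 0$. Equivalently,
$H^q(M,A^{-1}) = 0$ for $q < \dim M$.
\end{theorem}

\begin{notation}{\rm Let $V = \comp^5$. From now on
$$ Y = G(2,V) \cap \bP_6 \ \subset \ \vert \Lambda^2 V \vert = \bP_9 $$
is a smooth $3$-dimensional linear section of the Grassmannian, i.e., a
Fano threefold of type $V_5$. Let $H = \sO_Y(1)$. Then $H^3 = 5$ and
$K_Y = H^{-2}$, and by Lefschetz ${\rm Pic}(Y) = \zed H$ and
$b_4(Y) = b_2(Y) = 1$. The degree of every surface in $Y$ is thus
divisible by $5$, so $Y$ contains no plane and no quadric surface.

Let $U \subset V \otimes \sO_Y$ be the tautological subbundle, so that
$\det U = H^{-1}$. A non-zero linear form $s \in V^*$ induces a section
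of $U^*$, whose zero scheme we call $C_s$. Given a covering
$f: X \to Y$, we put
$$ L = f^*H, \qquad U_X = f^*U, \qquad \Gamma_s = f^{-1}(C_s). $$
Since $f$ is finite, $L$ is ample.}
\end{notation}

\begin{lemma}
\begin{enumerate}
\item Every $C_s$ is a plane conic, possibly reducible or non-reduced.
\item Every subscheme $Z \subset Y$ of length $2$ lies on some $C_s$.
If the line spanned by $Z$ is not contained in $Y$, then $Z$ is the
zero scheme of a section of $U^* \oplus H$.
\end{enumerate}
\end{lemma}

\proof (1) Let $W = \ker s$. On $G(2,V)$ the zero scheme of $s$ is the
quadric $G(2,W) \subset \vert \Lambda^2 W \vert = \bP_5$. So $C_s$ is
defined by one quadratic equation in the linear space
$\Pi = \bP_5 \cap \bP_6$, and $\dim \Pi \geq 5+6-9 = 2$. As $Y$ contains
no plane and no quadric surface, $\Pi$ is a plane and the equation is
not zero.

(2) Since $\dim V^* = 5 > 4 = h^0(U^* \vert Z)$, some $s \ne 0$ vanishes
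on $Z$. The line $l$ spanned by $Z$ lies in the plane $\Pi$ of $C_s$.
If $l \not\subset Y$, then $l \cap C_s$ has length $2$, hence equals
$Z$. Choose a linear form $t$ on $\bP_6$ which cuts out $l$ on $\Pi$.
Then $Z$ is the zero scheme of $(s,t)$. \qed

\section{Inverse images of conics}

We fix a covering $f: X \to Y$ of $Y = V_5$.

\begin{lemma} For general $s$, the curve $\Gamma_s$ is smooth and
connected.
\end{lemma}

\proof The total spaces of the families $(C_s)$ and $(\Gamma_s)$ over
$\vert V^* \vert$ are $\bP_2$-bundles over $Y$ and $X$, so they are
smooth. By generic smoothness, both families are smooth over a dense
Zariski open set $T \subset \vert V^* \vert$. Being proper, they are
topologically locally trivial over $T$. Put
$$ \Omega = \{ (x,x') \in X \times X \ \vert \
   U_{f(x)} + U_{f(x')} = \ker s \ \mbox{ for some } [s] \in T \}. $$
This set is Zariski open in $X \times X$, hence connected, and $[s]$
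depends holomorphically on $(x,x') \in \Omega$. By local triviality,
the condition
$$ x \mbox{ and } x' \mbox{ lie on the same connected component of }
   \Gamma_s \eqno (*) $$
is open and closed in $\Omega$. So it holds everywhere or nowhere.

Fix $[s] \in T$. Any $x,x' \in \Gamma_s$ with $f(x) \ne f(x')$ give a
point of $\Omega$. Otherwise the subspaces $U_{f(x)}$ and $U_{f(x')}$
of $W = \ker s$ would share a non-zero vector, and the line through
$f(x)$ and $f(x')$ would lie in $G(2,W) \cap \bP_6 = C_s$, which is a
smooth conic. Now every component of $\Gamma_s$ maps onto $C_s$. Taking
$x,x'$ on one component, we see that $(*)$ holds somewhere, hence
everywhere. Taking them on two different components would contradict
this. \qed

\begin{proposition}
\begin{enumerate}
\item $H^1(X,U_X) = 0.$
\item $H^2(X,U_X \otimes L^{-1}) = 0.$
\end{enumerate}
\end{proposition}

\proof (1) Let $\Gamma = \Gamma_s$ be smooth and connected. Since
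$b_4(Y) = 1$, the conic $C_s$ has cohomology class $\frac{2}{5} H^2$,
so $\Gamma$ has class $\frac{2}{5} L^2$. Let $\omega$ be a K\"ahler
form in $c_1(L)$. For every holomorphic $1$-form $\alpha \ne 0$ on $X$,
$$ \int_{\Gamma} i \alpha \wedge \overline{\alpha} =
   \frac{2}{5} \int_X i \alpha \wedge \overline{\alpha} \wedge \omega^2
   > 0. $$
Thus $H^0(\Omega^1_X) \to H^0(\Omega^1_{\Gamma})$ is injective, and by
conjugation so is $H^1(\sO_X) \to H^1(\sO_{\Gamma})$. Together with
$H^0(\sO_{\Gamma}) = \comp$, this gives $H^1(X,\sI_{\Gamma}) = 0$. The
claim follows from the Koszul sequence
$$ 0 \to L^{-1} \to U_X \to \sI_{\Gamma} \to 0, $$
because $H^1(X,L^{-1}) = 0$ by (1.3).

(2) Consider the $4$-fold
$$ P = \bP(U_X^*) = \{ (x,[v]) \in X \times \vert V \vert \ : \
   v \in U_{f(x)} \} $$
with its projection $p: P \to X$. The second projection
$P \to \vert V \vert = \bP_4$ is onto. Indeed, the $2$-dimensional
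subspaces containing a given $v \ne 0$ form a linear $\bP_3$ in
$\bP_9$, and this meets $\bP_6$. Therefore $\zeta = \sO_P(1)$, the
pull-back of $\sO_{\bP_4}(1)$, is big and nef. Since
$K_P = p^*(K_X \otimes L) \otimes \zeta^{-2}$, we obtain from (1.3)
$$ H^1(X,K_X \otimes L \otimes U_X^*) = H^1(P,K_P \otimes \zeta^3) = 0. $$
Now apply Serre duality. \qed

\section{Ampleness over $V_5$}

We first recall the covering from \cite[2.1]{PS02} which shows that a
condition on lines is needed. It plays no role in the proofs.

\begin{example}{\rm By \cite{FN89}, the universal family of lines of $Y$
is a $\bP_1$-bundle $q: X \to \bP_2$, and the natural map $f: X \to Y$
is finite of degree $3$. The ramification divisor
$R \in \vert K_X \otimes L^2 \vert$ has degree $0$ on the fibers of
$q$, so it misses a general fiber $F$. Thus $f$ is \'etale along $F$,
and $F$ is a connected component of $f^{-1}(l)$, where $l = f(F)$. It
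is not the only one, because it has degree $1$ over $l$. Hence
$H^0(\sE^* \vert l) \ne 0$. By semi-continuity this holds for all $l$,
so $\sE$ is ample on no line.}
\end{example}

Away from lines, however, the sections of $\sE$ always separate points.

\begin{theorem} Let $f: X \to Y$ be a covering of $Y = V_5$. Let
$Z \subset Y$ be a subscheme of length $2$ which lies on no line of
$Y$. Then $H^0(Y,\sE) \to H^0(Z,\sE \vert Z)$ is onto.
\end{theorem}

\proof Put $N = U \oplus H^{-1}$. Then
$$ \Lambda^2 N = H^{-1} \oplus (U \otimes H^{-1}), \qquad
   \Lambda^3 N = H^{-2} = K_Y. $$
By (1.5) we have the Koszul resolution
$$ 0 \to \Lambda^3 N \to \Lambda^2 N \to N \to \sI_Z \to 0. $$
So $H^1(Y,\sE \otimes \sI_Z) = 0$, and with it the theorem, will follow
from
$$ H^i(Y,\sE \otimes \Lambda^i N) = 0, \qquad i = 1,2,3. \eqno (**) $$
Since $\Lambda^3 N = K_Y$, this group is Serre dual to
$H^j(Y,\sE^* \otimes \Lambda^j N)$ with $j = 3-i$. For $j = 0$ we get
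$H^0(Y,\sE^*) = 0$. For $j = 1$ and $j = 2$ we get direct summands of
$$ H^1(X,U_X \oplus L^{-1}) \quad \mbox{and} \quad
   H^2(X,L^{-1} \oplus (U_X \otimes L^{-1})), $$
which vanish by (2.2) and (1.3). \qed

The theorem of Peternell and Sommese is now immediate.

\begin{theorem} Let $f: X \to Y$ be a covering of $Y = V_5$.
\begin{enumerate}
\item $\sE$ is spanned and $1$-ample, and it is ample on every
irreducible curve which is not a line.
\item $\sE$ is ample if and only if $\sE \vert l$ is ample for all
lines $l \subset Y$.
\end{enumerate}
\end{theorem}

\proof Let $y \in Y$. The lines of $Y$ through $y$ lie in the embedded
tangent space at $y$, which does not contain $Y$. So (3.2) applies to
$Z = \{y,y'\}$ for some $y'$, and $\sE$ is spanned at $y$.

Let $\pi: \bP(\sE) \to Y$ be the projection, and let $\phi$ be the map
given by $\vert \sO_{\bP(\sE)}(1) \vert$. Consider a fiber $F$ of
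$\phi$ of positive dimension. Since $\phi$ embeds the fibers of $\pi$,
the map $\pi \vert F$ is injective. For distinct $y,y' \in \pi(F)$,
there are non-zero linear forms on the fibers $\sE_y$ and $\sE_{y'}$
which induce the same form on $H^0(Y,\sE)$. So
$H^0(Y,\sE) \to \sE_y \oplus \sE_{y'}$ is not onto, and by (3.2) the
line through $y$ and $y'$ lies in $Y$.

Three non-collinear points of $\pi(F)$ would therefore give a triangle
of lines in $Y$. Being an intersection of quadrics, $Y$ would contain
the plane of this triangle, which is impossible. Hence
\begin{center}
$\pi$ maps $F$ injectively into a line $l \subset Y$.
\end{center}
In particular $\dim F = 1$, and $F$ has only finitely many points over
any irreducible curve other than $l$. This proves (1). Moreover
$\sE \vert l$ is not ample, since $\phi$ contracts
$F \subset \bP(\sE \vert l)$. So if $\sE$ is ample on all lines, then
$\phi$ is finite and $\sE$ is ample. The converse is clear. \qed

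\section{A complement and a problem}

The vanishing $(**)$ also takes care of the subschemes left out in
(3.2).

\begin{corollary} Let $f: X \to Y$ be a covering of $Y = V_5$. If $\sE$
is ample on all lines, then $\sE$ is very ample.
\end{corollary}

\proof Every length $2$ subscheme of $\bP(\sE)$ lies in
$\bP(\sE \vert Z) \simeq Z \times \bP_{d-2}$ for some $Z \subset Y$ of
length $2$, and $\sO(1)$ is very ample there. So it suffices to show
that $H^0(\sE) \to H^0(\sE \vert Z)$ is onto for all such $Z$. By (3.2)
we may assume that $Z$ lies on a line $l \subset Y$.

Choose a conic $C = C_s$ containing $Z$. The bundle $U^* \vert l$ is
spanned of degree $1$, so it is $\sO \oplus \sO(1)$, and $s$ vanishes
on all of $l$. Thus $C = l + l'$ as a plane curve, where $l' = l$ is
allowed. Consider
$$ H^0(\sE) \to H^0(\sE \vert C) \to H^0(\sE \vert l) \to
   H^0(\sE \vert Z). $$
By $(**)$ we have $H^1(\sE \otimes U) = H^2(\sE \otimes H^{-1}) = 0$, so
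the sequence $0 \to H^{-1} \to U \to \sI_C \to 0$ shows that the first
map is onto. The ideal of $l$ in $C$ is $\sO_{l'}(-1)$, and
$H^1(\sE \otimes \sO_{l'}(-1)) = 0$ as $\sE$ is spanned. So the second
map is onto. The third is onto because $\sE \vert l$ is a sum of line
bundles of positive degree. \qed

In Example 3.1 ampleness fails on all lines simultaneously. We do not
know whether this is the only way in which it can fail.

\begin{problem} Let $f: X \to V_5$ be a covering such that $\sE$ is
ample on one line. Is $\sE$ ample?
\end{problem}

\begin{thebibliography}{999999}

\bibitem[Am04]{Am04} Amerik,E.: Some remarks on morphisms between Fano
threefolds. Doc. Math. 9, 471--486 (2004); erratum, Doc. Math. 10 (2005)

\bibitem[DF26]{DF26} Du,R.; Fang,X.: Debarre's ampleness conjecture for
rational homogeneous spaces. arXiv:2612.41786

\bibitem[FN89]{FN89} Furushima,M.; Nakayama,N.: The family of lines on
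the Fano threefold $V_5$. Nagoya Math. J. 116, 111--122 (1989)

\bibitem[Gr69]{Gr69} Griffiths,P.: Hermitian differential geometry,
Chern classes, and positive vector bundles. In: Global Analysis, Univ.
Tokyo Press, 185--251 (1969)

\bibitem[Jo83]{Jo83} Jouanolou,J.-P.: Th\'eor\`emes de Bertini et
applications. Progress in Math. 42, Birkh\"auser (1983)

\bibitem[Ka82]{Ka82} Kawamata,Y.: A generalization of
Kodaira--Ramanujam's vanishing theorem. Math. Ann. 261, 43--46 (1982)

\bibitem[Ki96]{Ki96} Kim,M.: A Barth--Lefschetz type theorem for
branched coverings of Grassmannians. J. reine angew. Math. 470,
109--122 (1996)

\bibitem[KM99]{KM99} Kim,M.; Manivel,L.: On branched coverings of some
homogeneous spaces. Topology 38 (1999); arXiv:math/9806126

\bibitem[La80]{La80} Lazarsfeld,R.: A Barth-type theorem for branched
coverings of projective space. Math. Ann. 249, 153--162 (1980)

\bibitem[LS21]{LS21} Lopez,A.F.; Sierra,J.C.: A geometrical view of
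Ulrich vector bundles. arXiv:2105.05979

\bibitem[Ma97]{Ma97} Manivel,L.: Vanishing theorems for ample vector
bundles. Inv. Math. 127, 401--416 (1997)

\bibitem[PS00]{PS00} Peternell,T.; Sommese,A.J.: Ample vector bundles
and branched coverings. Comm. in Algebra 28, 5573--5597 (2000)

\bibitem[PS02]{PS02} Peternell,T.; Sommese,A.J.: Ample vector bundles
and branched coverings, II. arXiv:math/0211220

\bibitem[Ra72]{Ra72} Ramanujam,C.P.: Remarks on the Kodaira vanishing
theorem. J. Indian Math. Soc. 36, 41--51 (1972)

\bibitem[Sa14]{Sa14} Sanna,G.: Rational curves and instantons on the
Fano threefold $Y_5$. arXiv:1411.7994

\bibitem[Vi82]{Vi82} Viehweg,E.: Vanishing theorems. J. reine angew.
Math. 335, 1--8 (1982)

\end{thebibliography}
\end{document}
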